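\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tC}{\mathtt{C}}
\newcommand{\tD}{\mathtt{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}

\title[Homogeneous optimal transport]{Homogeneous optimal transport maps between linked cones with arbitrary doubling densities}
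\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a transverse pair of strict convex cones carries a homogeneous optimal transport map for every choice of homogeneous doubling densities, of arbitrary degrees, provided the part of the source lying outside the dual of the target is not contractible. The target may contain lines if its density has the larger degree and both densities are bounded on the links. For transverse pairs in dimension at most five, the topological condition is also necessary. Existence was previously known under strong obliqueness and, for Lebesgue measure, under a homological condition.
\end{abstract}
\maketitle

\section{Introduction}

By Brenier's theorem \cite{Brenier}, optimal transport for the quadratic cost is realized by the gradient of a convex function. For doubling measures on convex domains, this map is H\"older continuous up to the boundary, by work of Caffarelli \cite{Caffarelli} and Jhaveri--Savin \cite{JS}. Its finer behavior at a boundary point is governed by blow-ups. The monotonicity formula of Collins--Tong \cite{CT} identifies these with homogeneous solutions of
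\begin{equation}\label{eqn:HOT}
\det D^2\varphi=\frac{g(x)}{g'(\nabla\varphi)}\quad\text{in }\tC,\qquad \nabla\varphi(\tC)=\tC',
\end{equation}
where $\tC,\tC'$ are convex cones and $g,g'$ are homogeneous densities. The same equation, with degenerate densities of different degrees, models the asymptotics of complete Calabi--Yau metrics \cite{CL,CTY}.

Collins--Tong--Yau \cite{CTY} and Collins--Firester \cite{CF} solved \eqref{eqn:HOT} with a half-space as target. Collins--Firester--Tong \cite[Theorems 1.1 and 1.2]{CFT1} solved it for general doubling densities when the cones are strongly oblique or strongly partially oblique; they report a similar result of Andreasson--Hultgren in the first case. More recently, the same three authors \cite[Theorem 1.6]{CFT2} went well beyond obliqueness in the case $g=g'=1$. By a min-max argument for a Mahler type volume, they proved existence for strict cones satisfying a transversality condition and a homological linking condition.

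In this paper we ask which pairs of cones admit a solution for \emph{all} densities. A \emph{cone} will be a closed convex cone in $\bR^d$ with non-empty interior, and it is \emph{strict} if it contains no line. We write $\tC^\vee=\{y:\la x,y\rg\geq0\text{ for all }x\in\tC\}$. Throughout,
\[
\tD:=(\tC')^\vee,\qquad L:=\tC'\cap(-\tC'),
\]
so that $\tD$ spans $L^\perp$. The next definition adapts the two conditions of \cite{CFT2}, with homotopy in place of homology.

\begin{defn}
The pair $(\tC,\tC')$ is \emph{transverse} if $\la x,y\rg>0$ for all non-zero $x\in\tC\cap\tD$ and $y\in\tC'\cap\tC^\vee$. It is \emph{linked} if the open set
\[
\cO:=\intr(\tC)\setminus\tD
\]
is not contractible. The empty set counts as non-contractible.
\end{defn}

Transversality says that $\tC$ and $\tD$ have no common supporting half-space along a common ray.

\begin{defn}
A non-zero, locally finite, absolutely continuous measure $\mu$ on a closed convex set $\Omega$ is \emph{doubling} if there is $\Lambda$ such that
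\begin{equation}\label{eqn:doubling}
\mu(S)\leq\Lambda\,\mu\big(\tfrac12(S+z)\big)\quad\text{for all compact convex }S\subset\Omega\text{ and }z\in S.
\end{equation}
\end{defn}

By John's lemma, this is equivalent to the ellipsoid condition of \cite{JS,CT}. It holds for every density comparable to a product of positive powers of non-negative concave functions.

Let $d\mu=g\,dx$ and $d\nu=g'\,dy$ be doubling measures on $\tC$ and $\tC'$, with $g,g'$ homogeneous of degrees $\alpha,\beta>-d$. Set
\[
a=d+\alpha,\quad b=d+\beta,\quad p=1+\frac ab,\quad q=1+\frac ba,\quad \kappa=\frac ap=\frac bq.
\]
Note that $\frac1p+\frac1q=1$. A \emph{homogeneous optimal transport map} is a homeomorphism $\nabla\varphi:\tC\to\tC'$ pushing $\mu$ forward to $\nu$, where $\varphi\in C^1(\tC)$ is convex, homogeneous of degree $p$, and positive away from the origin.

\begin{theorem}\label{thm:existence}
Let $(\tC,\tC')$ be transverse and linked, with $\tC$ strict, and let $\mu,\nu$ be homogeneous doubling measures on these cones. Assume either that
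\begin{itemize}
\item[(a)] $\tC'$ is strict; or that
\item[(b)] $\beta>\alpha\geq0$, $g(x)\lesssim|x|^\alpha$ and $g'(y)\lesssim\dist(y,L)^\beta$.
\end{itemize}
Then there is a homogeneous optimal transport map $\nabla\varphi$, and $\varphi\in C^{1,\eps}_{\rm loc}(\tC)$, up to the boundary, for some $\eps>0$.
\end{theorem}

Both geometric settings of \cite{CFT1} are special cases. A strongly oblique pair, meaning $\tC\setminus\{0\}\subset\intr\tD$, is transverse with $\cO=\emptyset$. In a strongly partially oblique pair, $L^\perp$ meets $\intr\tC$ and $\tC\cap L^\perp\setminus\{0\}$ lies in the relative interior of $\tD$. Such a pair is transverse, and $\cO$ has the homotopy type of a sphere of dimension $\dim L-1$. The lower bound on $g$ in \cite[Theorem 1.2]{CFT1} is not needed here, and the range $\beta>\alpha$ cannot be enlarged (Remark~\ref{rem:degrees}). One hypothesis differs: we impose doubling on the cones, as in \cite{CT}, while \cite{CFT1} imposes it only on the links. For strongly oblique pairs, existence requires no doubling at all (Remark~\ref{rem:noDoubling}).

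The criterion of \cite[Theorem 1.6]{CFT2} concerns the homology of $\tC'\setminus\tC^\vee$, which for transverse pairs has the homotopy type of $\cO$. Theorem~\ref{thm:existence} extends that result from Lebesgue measure to all doubling densities. It also applies when $\cO$ is acyclic but not contractible. This occurs for $d\geq7$, since $\cO$ can have the homotopy type of any smooth domain in $\bS^{d-2}$.

Our second result is a converse.

\begin{theorem}\label{thm:converse}
Let $(\tC,\tC')$ be transverse and not linked, with $\tC$ strict and $\tC'\neq\bR^d$. Assume either that
\begin{itemize}
\item[(i)] $d-\dim L\leq5$; or that
\item[(ii)] $\tC'$ is strict, $d\geq7$, and $\intr(\tD)\setminus\tC$ is simply connected.
\end{itemize}
Then there are concave $1$-homogeneous functions $0\leq\rho\lesssim|x|$ on $\tC$ and $0\leq\rho'\lesssim\dist(y,L)$ on $\tC'$, positive in the interiors, such that the doubling densities $\rho^\alpha$ and $(\rho')^\beta$ admit no homogeneous optimal transport map whenever $\alpha$ and $\beta$ are both large.
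\end{theorem}

\begin{cor}\label{cor:iff}
A transverse pair of strict cones in dimension $d\leq5$ admits a homogeneous optimal transport map for all homogeneous doubling densities if and only if it is linked. The same holds for densities satisfying {\rm(b)} when $\tC$ is strict, $\tC'\neq\bR^d$ and $d-\dim L\leq5$.
\end{cor}

For example, let $d=3$ and let $\tC,\tD$ be the cones over two overlapping convex bodies in a plane, whose boundaries meet transversally. Then \eqref{eqn:HOT} is solvable for all densities unless the boundaries meet in exactly two points.

We have not proved Corollary~\ref{cor:iff} in every dimension. For transverse strict cones, the undecided cases are the unlinked pairs with $d=6$, and those with $d\geq7$ for which $\intr(\tD)\setminus\tC$ is not simply connected. We also prove no existence theorem for non-transverse pairs; see \cite{CFT2} for such results when $g=g'=1$.

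The estimate behind Theorem~\ref{thm:existence} has the following consequence for boundary regularity.

\begin{theorem}\label{thm:regularity}
Let $T$ be the optimal map between convex bodies $\Omega,\Omega'$ with measurable densities bounded between positive constants. If the tangent cones at $x_0$ and $T(x_0)$ are strict and transverse, then $|T(x)-T(x_0)|\sim|x-x_0|$ for $x\in\Omega$.
\end{theorem}

The pointwise $C^{1,1}$ bound was proved in \cite[Theorem 1.3]{CFT2} assuming in addition that the densities are Dini continuous, that the domains are $C^{1,\alpha}$ epigraphs over their tangent cones, and that the pair has compact automorphism group and locally closed orbit.

Our proof of existence uses no energy functional. We consider ordinary optimal maps $T$ between truncations of the cones, and vary the measures away from the vertices. If $T(0)\neq0$, then monotonicity of $T$ forces $T^{-1}(0)\in\tC\setminus\tD$. If this happened for all choices of the measures, we could contract every sphere in $\cO$. Hence some $T$ maps vertex to vertex. Transversality makes its sections round, and the Collins--Tong formula then shows that its blow-ups are homogeneous maps between the original cones. For the converse, a barycenter identity reduces \eqref{eqn:HOT}, in the limit of large degrees, to a critical point problem on the link of $\tC\cap\tD$.

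Section~\ref{sec:prelim} contains the basic inequality for doubling measures. Section~\ref{sec:round} proves roundness and Theorem~\ref{thm:regularity}. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:linked}, and Theorem~\ref{thm:converse} in Section~\ref{sec:unlinked}.

\section{Preliminaries and the four-point inequality}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item A convex body is a compact convex set with non-empty interior. Its support function is $\phi_K(y)=\max_{x\in K}\la x,y\rg$, and $N_K(x)$ is its cone of outer normals at $x\in K$.
\item $B_r$ is the closed ball of radius $r$ about the origin.
\item $A\lesssim B$ means $A\leq CB$ with $C$ depending only on the fixed data, and $A\sim B$ means $A\lesssim B\lesssim A$.
\item For a transverse pair, compactness gives $\tau>0$ with
\begin{equation}\label{eqn:tau}
\la x,y\rg\geq\tau|x||y|\quad\text{for }x\in\tC\cap\tD,\ y\in\tC'\cap\tC^\vee.
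\end{equation}
\end{itemize}

Condition \eqref{eqn:doubling} survives restriction to a convex body and multiplication by a function bounded between positive constants. Iterating it shows that a doubling measure on $\Omega$ has support $\Omega$. It also shows that thin slabs have small mass.

\begin{lem}\label{lem:slab}
Let $\mu$ be doubling on $\Omega$, let $S\subset\Omega$ be a convex body, and let $\ell\neq0$ be affine. Then
\[
\mu(S\cap\{|\ell|\leq r\})\leq C\Big(\frac{r}{\max_S|\ell|}\Big)^{c}\mu(S),
\]
where $C,c>0$ depend only on $\Lambda$.
\end{lem}
\begin{proof}
Put $S_r=S\cap\{|\ell|\leq r\}$. Suppose $S_r\neq\emptyset$ and $2r\leq\max_S|\ell|$, and choose $z\in S$ with $|\ell(z)|=2r$. The set $z+\frac18(S_{2r}-z)$ lies in $S_{2r}\setminus S_r$ and has measure at least $\Lambda^{-3}\mu(S_{2r})$. Thus $\mu(S_r)\leq(1-\Lambda^{-3})\mu(S_{2r})$, and we iterate.
\end{proof}

For the rest of this section, $\mu_0,\nu_0$ are doubling probability measures on convex bodies $\Omega,\Omega'$. By Kantorovich duality \cite[Chapter 2]{Villani}, there are convex Lipschitz functions $u$ on $\Omega$ and $v$ on $\Omega'$ with
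\[
u(x)=\max_{y\in\Omega'}\big(\la x,y\rg-v(y)\big),\qquad v(y)=\max_{x\in\Omega}\big(\la x,y\rg-u(x)\big),
\]
such that the optimal plan is concentrated on the zero set of
\[
G(x,y):=u(x)+v(y)-\la x,y\rg\geq0.
\]
The function $G$ is convex in each variable, and it satisfies
\begin{equation}\label{eqn:identity}
\la x-x',y-y'\rg=G(x,y')+G(x',y)-G(x,y)-G(x',y').
\end{equation}

The next proposition is a form of the engulfing property of \cite{Caffarelli,JS}. We prove it directly, in the form we need.

\begin{prop}\label{prop:fourPoint}
There is $M\geq2$, depending only on $d$ and the doubling constants, such that for all $x,x_0\in\Omega$ and $y,y_0\in\Omega'$,
\begin{equation}\label{eqn:fourPoint}
|\la x-x_0,y-y_0\rg|\leq M\big(G(x,y_0)+G(x_0,y)+G(x_0,y_0)\big).
\end{equation}
If $G(x_0,y_0)=0$, then $\mu_0\{G(\cdot,y_0)\leq h\}\sim\nu_0\{G(x_0,\cdot)\leq h\}$ for all $h>0$.
\end{prop}
\begin{proof}
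Let $h>0$ satisfy $h\geq G(x_0,y_0)$. Put $\lambda=8d+1$ and consider the convex bodies
\[
K=\{G(\cdot,y_0)\leq2h\},\quad K'=\{G(x_0,\cdot)\leq2h\},\quad K''=\{G(x_0,\cdot)\leq\lambda h\}.
\]
By convexity $y_0+\lambda^{-1}(K''-y_0)\subset K'$, so $\nu_0(K'')\lesssim\nu_0(K')$. John's lemma gives $z\in K$ with $z+\frac1{2d}(K-K)\subset K$. The set $K_*=\frac12(K+z)$ then satisfies
\[
K_*+\tfrac1{4d}(K-K)\subset K,\qquad\mu_0(K_*)\gtrsim\mu_0(K).
\]

Suppose $\xi\in K_*$ and $G(\xi,\eta)=0$. By \eqref{eqn:identity}, $\la x'-\xi,\eta-y_0\rg\leq G(x',y_0)\leq2h$ for all $x'\in K$. Hence
\begin{equation}\label{eqn:slab}
|\la x_1-x_2,\eta-y_0\rg|\leq8dh\quad\text{for all }x_1,x_2\in K.
\end{equation}
Using \eqref{eqn:identity} again, $G(x_0,\eta)\leq\la\xi-x_0,\eta-y_0\rg+G(x_0,y_0)\leq\lambda h$. Thus the optimal plan sends $K_*$ into the set $A$ of those $\eta\in K''$ which satisfy \eqref{eqn:slab}. Therefore
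\[
\mu_0(K)\lesssim\nu_0(A)\leq\nu_0(K'')\lesssim\nu_0(K').
\]
By symmetry $\nu_0(K')\lesssim\mu_0(K)$, which proves the second claim and shows that $\nu_0(A)\gtrsim\nu_0(K'')$.

For $x\in K$, apply Lemma~\ref{lem:slab} on $K''$ to $\ell=\la x-x_0,\cdot-y_0\rg$. Since $|\ell|\leq8dh$ on $A$, we get $\max_{K''}|\ell|\lesssim h$. So $|\la x-x_0,y-y_0\rg|\leq Mh$ on $K\times K'$. Letting $h$ decrease to the sum in \eqref{eqn:fourPoint} completes the proof.
\end{proof}

This recovers the boundary regularity of \cite{Caffarelli,JS}, with scale invariant constants. The passage from \eqref{eqn:quasi} below to a H\"older bound is in the spirit of Forzani--Maldonado \cite{FM}.

\begin{cor}\label{cor:holder}
The set $\{G=0\}$ is the graph of a homeomorphism $T:\Omega\to\Omega'$, with $T=\nabla u$ and $T^{-1}=\nabla v$. Let $x\neq x_0$, $y=T(x)$, $y_0=T(x_0)$ and $s=\la x-x_0,y-y_0\rg$. Then
\begin{equation}\label{eqn:quasi}
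0<s=G(x,y_0)+G(x_0,y)\leq M\min\{G(x,y_0),G(x_0,y)\}.
\end{equation}
If $S\subset\Omega$ is a ball of radius $r$ and $H\geq\max\{s,\max_SG(\cdot,y_0)\}$, then
\begin{equation}\label{eqn:holder}
r|y-y_0|\leq2MH^{1-1/M}s^{1/M}.
\end{equation}
\end{cor}
\begin{proof}
Fix $y_0\in\Omega'$ and let $F=\{G(\cdot,y_0)=0\}$, which is non-empty. Given $y\in\Omega'$, put $y_t=y_0+t(y-y_0)$ and choose $x_t$ with $G(x_t,y_t)=0$. Along a sequence $t\to0$ we have $x_t\to x_0\in F$, and \eqref{eqn:identity} gives
\[
G(x_0,y_t)\leq\la x_t-x_0,y_t-y_0\rg=o(t).
\]
For $x\in F$, \eqref{eqn:fourPoint} now gives $t|\la x-x_0,y-y_0\rg|=o(t)$. So $\la\cdot,y-y_0\rg$ is constant on $F$ for every $y\in\Omega'$, and $F$ is a point. By symmetry, the compact set $\{G=0\}$ is the graph of a bijection $T$, which is therefore a homeomorphism. The subgradients $T$ and $T^{-1}$ are continuous, so they are the gradients of $u$ and $v$.

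The equality in \eqref{eqn:quasi} is \eqref{eqn:identity}, and positivity follows from injectivity. Applying \eqref{eqn:fourPoint} with $y$ and $y_0$ interchanged gives $s\leq MG(x_0,y)$. The other bound is symmetric.

For $z\in S$, let $f(t)=G(x_0+t(z-x_0),y_0)$. By \eqref{eqn:quasi}, $f\leq(1-\frac1M)tf'$, so $f(t)\leq t^{M/(M-1)}H$ for $t\leq1$. Then \eqref{eqn:fourPoint} gives
\[
t|\la z-x_0,y-y_0\rg|\leq M\big(t^{M/(M-1)}H+s\big).
\]
Take $t=(s/H)^{1-1/M}$ and let $z$ range over $S$ to obtain \eqref{eqn:holder}.
\end{proof}

\section{Roundness for transverse cones}\label{sec:round}

A \emph{local solution} is an optimal map $T:(\Omega,\mu_0)\to(\Omega',\nu_0)$ as in Section~\ref{sec:prelim} such that $T(0)=0$ and, in some ball about the origin, the data coincide with $(\tC,c\mu)$ and $(\tC',c'\nu)$ for constants $c,c'>0$. We normalize $u(0)=v(0)=0$. Then $u=G(\cdot,0)$ and $v=G(0,\cdot)$ are positive away from the origin. Writing $s(x)=\la x,T(x)\rg$, we have by \eqref{eqn:quasi}
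\begin{equation}\label{eqn:uvs}
s(x)=u(x)+v(T(x)),\qquad u(x)\sim s(x)\sim v(T(x)).
\end{equation}

Fix a smooth function $\chi$ on $[0,\infty)$ with $\chi=1$ on $[0,\frac12]$, $\chi'<0$ on $(\frac12,1)$, and $\chi=0$ on $[1,\infty)$. Define
\[
\Theta(t)=t^{-\kappa}\int\chi(s/t)\,d\mu.
\]
The following is the monotonicity formula of Collins--Tong \cite[Theorem 3.1]{CT}. Their statement assumes H\"older continuous densities, so we give a proof for measurable ones.

\begin{lem}\label{lem:monotone}
For a local solution, $\Theta(t)$ is non-increasing for small $t$.

Suppose instead that $T=\nabla u:\tC\to\tC'$ is a homeomorphism with inverse $\nabla v$, where $u,v$ are convex, $u(0)=0$, $T(0)=0$ and $u\gtrsim|x|^p$, and that $T_\#\mu$ is a multiple of $\nu$. If $\Theta$ is constant on $(0,\infty)$, then $u$ is homogeneous of degree $p$.
\end{lem}
\begin{proof}
For a local solution, take $t$ so small that $\{s\leq t\}$ and its image lie in the ball where the data are conical. Write $d\mu=r^{a-1}dr\,d\sigma(\theta)$ in polar coordinates. Along each ray $s=r\,\p_ru$ is increasing, so $F(r)=\chi(s(r\theta)/t)$ is continuous and non-increasing. Hence
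\[
a\int_0^\infty Fr^{a-1}\,dr=\int_0^\infty r^a\,(-dF)\geq\int_0^\infty r^a(-F')\,dr,
\]
with equality only if $F$ is absolutely continuous.

By Alexandrov's theorem, for $\mu$-almost every $x$ the map $T$ is differentiable at $x$ and $T^{-1}$ is differentiable at $y=T(x)$. There $H=DT(x)$ is symmetric and positive definite, and $r\,\p_rs=s+\la Hx,x\rg$. Put $w=-\chi'(s/t)/t\geq0$. Integrating over the rays of $\tC$, and then arguing in the same way on $\tC'$ and pulling back by $T$, we get
\[
a\int\chi(s/t)\,d\mu\geq\int w\,\big(s+\la Hx,x\rg\big)\,d\mu,\qquad
b\int\chi(s/t)\,d\mu\geq\int w\,\big(s+\la H^{-1}y,y\rg\big)\,d\mu.
\]
Add these with weights $p^{-2}$ and $q^{-2}$. Since $ap^{-2}+bq^{-2}=\kappa$,
\[
-t^{\kappa+1}\Theta'(t)=\kappa\int\chi(s/t)\,d\mu-\int ws\,d\mu
\geq\int w\,\Big|\frac{H^{1/2}x}{p}-\frac{H^{-1/2}y}{q}\Big|^2d\mu\geq0.
\]

If $\Theta$ is constant, equality holds throughout for every $t$. Then $Hx=(p-1)y$ almost everywhere, and $s$ is locally absolutely continuous on $\sigma$-almost every ray. So $r\,\p_rs=ps$ on those rays. They are dense and $s$ is continuous, so $s$ is $p$-homogeneous and $u=s/p$.
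\end{proof}

The main estimate is that sections at the vertex are round. Linking plays no role in it.

\begin{prop}\label{prop:round}
Let $(\tC,\tC')$ be transverse with $\tC$ strict, and assume {\rm(a)} or {\rm(b)}. Then every local solution satisfies
\[
u(x)\sim|x|^p,\qquad v(y)\sim|y|^q,\qquad|T(x)|\sim|x|^{p-1}
\]
near the origin.
\end{prop}
\begin{proof}
The third estimate follows from the first two and \eqref{eqn:uvs}. Let $K=\{u\leq h\}$ and $K'=\{v\leq h\}$, which shrink to the origin as $h\to0$. Take $h$ small, and set
\[
R=\max_{x\in K}|x|,\qquad R'=\max_{y\in K'}\dist(y,L).
\]

\emph{Step 1: duality of the sections.} Proposition~\ref{prop:fourPoint} gives
\begin{equation}\label{eqn:twoSided}
|\la x,y\rg|\leq2Mh\quad\text{on }K\times K',\qquad\mu(K)\sim\nu(K').
\end{equation}
Conversely,
\begin{equation}\label{eqn:polar}
\{y\in\tC':\phi_K(y)\leq h\}\subset K',\qquad\{x\in\tC:\phi_{K'}(x)\leq h\}\subset K.
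\end{equation}
To see this, let $y\in\Omega'$ satisfy $\phi_K(y)\leq h$. If $u(x)=\lambda h$ with $\lambda>1$, then $x/\lambda\in K$, so $\la x,y\rg\leq u(x)$. If $x\in K$, then $\la x,y\rg-u(x)\leq h$. Thus $v(y)\leq h$. The set $\{y\in\tC':\phi_K(y)\leq h\}$ is star-shaped, and $K'$ lies well inside the ball where $\Omega'=\tC'$, so the first inclusion follows. The second is symmetric.

\emph{Step 2: $RR'\lesssim h$.} By \eqref{eqn:twoSided}, \eqref{eqn:polar} and homogeneity of $\phi_K$,
\[
\phi_K(-y)\leq2M\phi_K(y)\quad\text{for all }y\in\tC'.
\]
The closed convex set $2MK-\tD$ has support function $2M\phi_K$ on $\tC'$ and $+\infty$ elsewhere. Hence $-K\subset2MK-\tD$. That is, for each $x\in K$ there is $x'\in K$ with
\[
e:=x+2Mx'\in\tC\cap\tD.
\]
In the same way, for each $y\in K'$ there is $y'\in K'$ with $e':=y+2My'\in\tC'\cap\tC^\vee$.

Since $\tC$ is strict, $|\cdot|$ is comparable on $\tC$ to a linear function, so $|e|\gtrsim|x|$. Likewise $\dist(\cdot,L)$ is comparable on $\tC'$ to a linear function, so $|e'|\gtrsim\dist(y,L)$. By \eqref{eqn:tau} and \eqref{eqn:twoSided},
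\[
|x|\dist(y,L)\lesssim\la e,e'\rg\lesssim h.
\]

\emph{Step 3: case {\rm(a)}.} Here $L=\{0\}$, and \eqref{eqn:polar} gives
\[
\tC\cap B_{h/R'}\subset K\subset B_R,\qquad\tC'\cap B_{h/R}\subset K'\subset B_{R'}.
\]
With Step 2, this shows that $RR'\sim h$, $\mu(K)\sim R^a$ and $\nu(K')\sim(R')^b$. So $R^a\sim(R')^b$, whence $R\sim h^{1/p}$ and $R'\sim h^{1/q}$. The displayed inclusions now give the result.

\emph{Step 4: case {\rm(b)}.} We may assume $m=\dim L>0$. Let $\Pi$ be the orthogonal projection onto $L$, let $Z=\Pi(K-K)$, and put $\omega=|Z|/R^m\lesssim1$. Then $|K|\lesssim\omega R^d$.

By \eqref{eqn:twoSided}, every slice of $K'$ parallel to $L$ lies in a translate of $8MhZ^\circ$, where $Z^\circ$ is the polar of $Z$ in $L$. Since $Z$ is symmetric, $|Z||Z^\circ|\lesssim1$. Together with Step 2, this gives $|K'|\lesssim\omega^{-1}(h/R)^d$. On the other hand, $\{s\leq h\}\subset K$, so Lemma~\ref{lem:monotone} gives $\mu(K)\gtrsim h^\kappa$. Using the bounds on $g$ and $g'$, we obtain
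\begin{equation}\label{eqn:volumes}
h^\kappa\lesssim\mu(K)\lesssim\omega R^a,\qquad h^\kappa\lesssim\nu(K')\lesssim\omega^{-1}(h/R)^b.
\end{equation}
Raise these to the powers $1/a$ and $1/b$ and multiply. The result is $1\lesssim\omega^{1/a-1/b}$. As $a<b$, we conclude that $\omega\sim1$, and then \eqref{eqn:volumes} gives $R\sim h^{1/p}$.

Since $Z\subset B_{2R}$ is symmetric and $|Z|\sim R^m$, it contains a ball of $L$ about the origin of radius comparable to $R$. For $y\in K'$ and $z\in K-K$, we have
\[
|\la\Pi z,\Pi y\rg|\leq|\la z,y\rg|+2RR'\lesssim h.
\]
Hence $|\Pi y|\lesssim h/R$. We have shown that $K\subset B_{Ch^{1/p}}$ and $K'\subset B_{Ch^{1/q}}$. The opposite inclusions, within the cones and with smaller constants, follow from \eqref{eqn:polar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
The measures are doubling. Translate so that $x_0=T(x_0)=0$, and let $\tC,\tC'$ be the tangent cones. Exhaust their interiors by increasing sequences of cones $\tC_j\subset\intr\tC\cup\{0\}$ and $\tC_j'\subset\intr\tC'\cup\{0\}$. The duals decrease to $\tC^\vee$ and $\tD$. By compactness, we can fix $j$ such that
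\[
\la e,e'\rg\gtrsim|e||e'|\quad\text{for }e\in\tC\cap(\tC_j')^\vee,\ e'\in\tC'\cap\tC_j^\vee.
\]
Near the origin, $\tC_j\subset\Omega$ and $\tC'_j\subset\Omega'$. So \eqref{eqn:polar} holds with $\tC_j,\tC_j'$ in place of $\tC,\tC'$, and Step 2 above gives $RR'\lesssim h$. Step 1 also gives $\Omega\cap B_{h/R'}\subset K$ and $\Omega'\cap B_{h/R}\subset K'$. Thus Step 3 applies with $a=b=d$, and $u\sim|x|^2$, $v\sim|y|^2$ near the origin. Now use \eqref{eqn:uvs} and the fact that $T$ is a homeomorphism.
\end{proof}

\section{Homogeneous solutions for linked cones}\label{sec:linked}

We first produce a local solution. This step requires neither transversality nor strictness.

\begin{prop}\label{prop:shooting}
If $(\tC,\tC')$ is linked, then there is a local solution.
\end{prop}
\begin{proof}
Let $\Omega=\tC\cap B_1$ and $\Omega'=\tC'\cap B_1$, and let $\mu_0,\nu_0$ be the restrictions of $\mu,\nu$, normalized to have mass one. Let $T$ be the optimal map between any two doubling probability measures on $\Omega,\Omega'$. If $T(0)\neq0$, then \eqref{eqn:quasi}, applied to the points $0$ and $T^{-1}(0)$, gives $\la T^{-1}(0),T(0)\rg<0$. Therefore
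\begin{equation}\label{eqn:dichotomy}
T(0)=0\quad\text{or}\quad T^{-1}(0)\in\tC\setminus\tD.
\end{equation}
If $\cO=\emptyset$, then $\tC\subset\tD$, and the optimal map from $\mu_0$ to $\nu_0$ is a local solution.

Otherwise, by Whitehead's theorem, there are $k\geq0$ and a continuous map $\gamma:\bS^k\to\cO$ which is not homotopic to a constant. Since $\gamma$ avoids $\tD=(\tC')^\vee$, a partition of unity gives a continuous $\eta:\bS^k\to\tC'$ with $\la\gamma,\eta\rg<0$. Normalize $|\gamma|=|\eta|=\frac12$, and fix $\eps\in(0,\frac14)$ with $\la\gamma,\eta\rg<-3\eps$.

For $\xi\in\bS^k$, let $\mu^\xi$ and $\nu^\xi$ be the probability measures proportional to
\[
(\eps-|x-\gamma(\xi)|)_+\,d\mu\qquad\text{and}\qquad(\eps-|y-\eta(\xi)|)_+\,d\nu.
\]
For $\theta=t\xi$ in the closed unit ball of $\bR^{k+1}$, let $T_\theta$ be the optimal map between
\[
\mu_\theta=(1-\tfrac{2t}3)\mu_0+\tfrac{2t}3\mu^\xi\qquad\text{and}\qquad\nu_\theta=(1-\tfrac{2t}3)\nu_0+\tfrac{2t}3\nu^\xi.
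\]
These measures are uniformly doubling, depend continuously on $\theta$, and are multiples of $\mu,\nu$ in $B_{1/4}$. By \eqref{eqn:holder} and its symmetric version, the maps $T_\theta$ and $T_\theta^{-1}$ are equicontinuous. Uniqueness of optimal maps then shows that $x_\theta:=T_\theta^{-1}(0)$ is continuous in $\theta$.

Suppose that no $T_\theta$ is a local solution. By \eqref{eqn:dichotomy}, $\theta\mapsto x_\theta$ maps the ball into $\tC\setminus\tD$. Consider $\theta=\xi\in\bS^k$. The $\eps$-balls about $\gamma(\xi)$ and $\eta(\xi)$ each carry mass at least $\frac23$. So there is $x_1$ in the first ball whose image $y_1=T_\xi(x_1)$ lies in the second. Monotonicity gives $\la x_1-x_\xi,y_1\rg\geq0$, and hence
\[
\la x_\xi,\eta(\xi)\rg\leq\la x_1,y_1\rg+\eps\leq\la\gamma(\xi),\eta(\xi)\rg+3\eps<0.
\]
Thus $\la\cdot,\eta(\xi)\rg$ is negative on the segment from $\gamma(\xi)$ to $x_\xi$, and this segment lies in $\tC\setminus\tD$. It follows that $\gamma$ is homotopic to a constant in $\tC\setminus\tD$. Adding a small vector of $\intr\tC$ moves this homotopy into $\cO$, a contradiction.
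\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $T=\nabla u$ be the local solution of Proposition~\ref{prop:shooting}. Define
\[
u_h(x)=h^{-1}u(h^{1/p}x),\qquad v_h(y)=h^{-1}v(h^{1/q}y),\qquad T_h=\nabla u_h.
\]
Then $T_h^{-1}=\nabla v_h$. Both $\mu$ and $\nu$ scale by the factor $h^\kappa$ under these dilations. So on sets exhausting the cones as $h\to0$, the map $T_h$ pushes $c\mu$ to $c'\nu$. On such sets, Proposition~\ref{prop:round} gives
\[
u_h\sim|x|^p,\qquad v_h\sim|y|^q,\qquad|T_h(x)|\sim|x|^{p-1},
\]
uniformly in $h$. Inequality \eqref{eqn:holder} holds for $T_h$ with the same $M$, so $T_h$ and $T_h^{-1}$ are uniformly H\"older continuous on compact sets.

Along a sequence $h\to0$, therefore, $u_h\to\varphi$ in $C^1_{\rm loc}(\tC)$ and $v_h\to\psi$ in $C^1_{\rm loc}(\tC')$. The limits are convex, $\varphi\sim|x|^p$, and $\nabla\varphi$, $\nabla\psi$ are mutually inverse and locally H\"older continuous. The bounds on $|T_h|$ allow us to pass to the limit against compactly supported test functions, so $\nabla\varphi$ pushes $c\mu$ to $c'\nu$.

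Since $s\geq u\gtrsim|x|^p$, the function $\Theta$ of $T$ is bounded near $t=0$. By Lemma~\ref{lem:monotone} it has a finite limit $\Theta(0^+)$. The corresponding function for $T_h$ is $t\mapsto\Theta(ht)$, so the function for $\nabla\varphi$ is the constant $\Theta(0^+)$. By Lemma~\ref{lem:monotone}, $\varphi$ is homogeneous of degree $p$. Finally, multiplying $\varphi$ by a constant removes the factor $c'/c$.
\end{proof}

\begin{remark}\label{rem:degrees}
The inequality $\beta>\alpha$ in (b) is sharp; compare \cite{CF}. Let $d\geq2$, let $\tC$ be the cone over a convex body in $\{x_d=1\}$ with $e_d$ in its interior, and take $\tC'=\{y_d\geq0\}$, $g=x_d^\alpha$, $g'=y_d^\beta$. This pair is transverse and linked. A solution $\nabla\varphi$, with Legendre dual $\psi$, pushes $e^{-\varphi}\mu$ to $e^{-(b/a)\psi}\nu$. Let $I$ be the mean of $\sum_{i<d}x_i\p_i\varphi$ with respect to the first measure. The vector field $\sum_{i<d}x_i\p_i$ points strictly out of $\tC$, and $\sum_{i<d}y_i\p_i$ is tangent to $\p\tC'$. The divergence theorem on the two cones gives $I<d-1$ and $\frac baI=d-1$. Hence $\beta>\alpha$.
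\end{remark}

\begin{remark}\label{rem:noDoubling}
For strongly oblique pairs, any non-zero locally integrable homogeneous densities of degrees $\alpha,\beta\geq0$ admit a convex $p$-homogeneous $\varphi\sim|x|^p$ with $(\nabla\varphi)_\#\mu=\nu$. Approximate them in $L^1_{\rm loc}$ by homogeneous densities which are continuous and positive on the links, hence doubling. Let $\varphi_j$ be the resulting solutions, $\psi_j$ their duals, $K=\{\varphi_j\leq1\}$ and $K'=\{\psi_j\leq1\}$. Since $|x||y|\lesssim\la x,y\rg\leq2$ on $K\times K'$, we get $RR'\lesssim1$ without using doubling. Moreover $\nabla\varphi_j(K)$ is a fixed dilate of $K'$. Step 3 of Proposition~\ref{prop:round} now gives $\varphi_j\sim|x|^p$ and $\psi_j\sim|y|^q$, uniformly in $j$. A subsequence converges locally uniformly, with gradients converging almost everywhere, and the limit is the required $\varphi$.
\end{remark}

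\section{Unlinked cones}\label{sec:unlinked}

We begin with a necessary condition for existence, obtained by testing the equation against translations.

\begin{prop}\label{prop:barycenter}
Let $\rho,\rho'$ be continuous, concave, $1$-homogeneous functions on $\tC,\tC'$, positive in the interiors, and let $\alpha,\beta\geq1$. Suppose the densities $\rho^\alpha,(\rho')^\beta$ admit a homogeneous optimal transport map. Then there are unit vectors $x\in\intr(\tC)\cap\tD$ and $y\in\intr(\tC')\cap\tC^\vee$ such that, for all $z\in\tC$ and $z'\in\tC'$,
\begin{equation}\label{eqn:almostTangent}
\rho(x)\la z,y\rg\geq\frac\alpha a\,\rho(z)\la x,y\rg,\qquad
\rho'(y)\la x,z'\rg\geq\frac\beta b\,\rho'(z')\la x,y\rg.
\end{equation}
\end{prop}
\begin{proof}
Let $T=\nabla\varphi$ be the map and let $\psi$ be the Legendre dual of $\varphi$ on $\tC'$. The gauges $\|x\|=(p\varphi(x))^{1/p}$ and $\|y\|'=(q\psi(y))^{1/q}$ are convex, Lipschitz, and comparable to the Euclidean norm. By Euler's identity, $p\varphi(x)=\la x,T(x)\rg=q\psi(T(x))$. So $T$ maps $\{\|x\|\leq1\}$ onto $\{\|y\|'\leq1\}$.

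Distribute $x$ according to the normalized restriction of $\mu$ to the first set. Then $y=T(x)$ is distributed according to the normalized restriction of $\nu$ to the second. Put
\[
X=\frac x{\|x\|}=\nabla\|y\|',\qquad Y=\frac y{\|y\|'}=\nabla\|x\|,\qquad\bar x=\bE X,\qquad\bar y=\bE Y.
\]
Then $\bar x\in\intr\tC$ and $\bar y\in\intr\tC'$. Also $\|\bar x\|,\|\bar y\|'\leq1$, so $\la\bar x,\bar y\rg\leq\varphi(\bar x)+\psi(\bar y)\leq1$.

For $z\in\tC$ and $t>0$ we have $\tC+tz\subset\tC$ and $\rho(x+tz)\geq\rho(x)+t\rho(z)$. Thus
\[
\int_\tC e^{-\|x\|}\rho(x)^\alpha\,dx\geq\int_\tC e^{-\|x+tz\|}\big(\rho(x)+t\rho(z)\big)^\alpha\,dx.
\]
Differentiate at $t=0$, which is justified by dominated convergence, and integrate out the radial variable. Using Jensen's inequality twice, we obtain
\[
\la z,\bar y\rg\geq\frac{\alpha}{a-1}\,\rho(z)\,\bE\frac1{\rho(X)}\geq\frac\alpha a\,\frac{\rho(z)}{\rho(\bar x)}.
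\]
In particular $\bar y\in\tC^\vee\setminus\{0\}$. Since $\la\bar x,\bar y\rg\leq1$, the first inequality in \eqref{eqn:almostTangent} holds for $(\bar x,\bar y)$. The second inequality, and $\bar x\in\tD\setminus\{0\}$, follow by symmetry. Both inequalities are invariant under rescaling $\bar x$ and $\bar y$.
\end{proof}

For suitable $\rho,\rho'$, the limit of \eqref{eqn:almostTangent} as $\alpha,\beta\to\infty$ says that a certain function has a critical point on the link of $\tC\cap\tD$. The next two lemmas construct a function with none. The first deals with the boundary.

\begin{lem}\label{lem:boundary}
Let $P,Q\subset\bR^k$, $k\geq1$, be convex bodies containing the origin in their interiors, with no common supporting half-space at a common boundary point. There is a $1$-homogeneous function $f_0$, smooth away from the origin, such that:
\begin{itemize}
\item[(1)] zero is a regular value of $f_0|_{\bS^{k-1}}$, and the sets $A_\pm=\{\theta\in\bS^{k-1}:\pm f_0(\theta)\geq0\}$ are homotopy equivalent to $\intr(P)\setminus Q$ and $\intr(Q)\setminus P$ respectively;
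\item[(2)] $\nabla f_0(x)\notin N_P(x)-N_Q(x)$ for every $x\in\p(P\cap Q)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $j_P,j_Q$ be the gauge functions and let $w=j_Q-j_P$. Radial projection shows that $\intr(P)\setminus Q$ and $\intr(Q)\setminus P$ are homotopy equivalent to the subsets $\{w>0\}$ and $\{w<0\}$ of the sphere.

If $w(\theta)=0$, then the subdifferentials $\p j_P(\theta)$ and $\p j_Q(\theta)$ are disjoint compact convex subsets of one affine hyperplane, which misses the origin. So they are strictly separated by a linear function. By upper semicontinuity and a partition of unity, there are $\eta>0$ and a smooth $V:\bS^{k-1}\to\bR^k$ such that, whenever $|w(\theta)|\leq2\eta$,
\begin{equation}\label{eqn:field}
\la\xi_P,V(\theta)\rg<-1,\quad\la\xi_Q,V(\theta)\rg>1\qquad\text{for }\xi_P\in\p j_P(\theta),\ \xi_Q\in\p j_Q(\theta).
\end{equation}
Since $\la\xi_Q-\xi_P,\theta\rg=w(\theta)$, after decreasing $\eta$ the tangential part $V^\top$ satisfies $\la\xi_Q-\xi_P,V^\top\rg>1$ there.

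Let $f_0$ be the average of $w$ over rotations near the identity, against a smooth weight; if $k=1$, take $f_0=w$. When the rotations are small enough, $|f_0-w|<\eta$ on the sphere, and
\[
\la\nabla f_0,V\rg>0,\qquad\la\nabla f_0,V^\top\rg>0\qquad\text{on }U:=\{\theta:|w(\theta)|\leq\eta\}.
\]
So zero is a regular value. Each flow line of $V^\top$ in $U$ runs from $\{w=-\eta\}$ to $\{w=\eta\}$, and both $w$ and $f_0$ strictly increase along it. Hence $\{w>0\}$ and $A_+$ both deformation retract onto $\{w\geq\eta\}$. The same argument applies to $A_-$, which proves (1).

For (2), let $\theta=x/|x|$, $n_P\in N_P(x)$ and $n_Q\in N_Q(x)$. These are non-negative multiples of elements of $\p j_P(\theta)$ and $\p j_Q(\theta)$. If $\theta\in U$, then \eqref{eqn:field} gives $\la n_P-n_Q,V\rg\leq0<\la\nabla f_0,V\rg$. If $w(\theta)>\eta$, then $x\in\intr P$ and $n_P=0$, so
\[
\la n_P-n_Q,x\rg\leq0<f_0(x)=\la\nabla f_0(x),x\rg.
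\]
The case $w(\theta)<-\eta$ is symmetric.
\end{proof}

\begin{lem}\label{lem:filling}
In the setting of Lemma~\ref{lem:boundary}, suppose that $k\leq4$ and $A_+$ is acyclic, or that $k\geq6$ and both $A_\pm$ are contractible. Then there is $f\in C^\infty(\bR^k)$ with
\begin{equation}\label{eqn:noCritical}
\nabla f(x)\notin N_P(x)-N_Q(x)\quad\text{for every }x\in P\cap Q.
\end{equation}
\end{lem}
\begin{proof}
By Euler's identity and (1), $f_0$ has no critical points away from the origin. It suffices to find a smooth $f_1$ on $\bR^k$ which has no critical points and equals $f_0$ outside a compact set. Indeed, for large $\lambda$ the function $f(x)=\lambda^{-1}f_1(\lambda x)$ equals $f_0$ near $\p(P\cap Q)$, and both normal cones are trivial in the interior.

Suppose $k\leq4$. An acyclic smooth compact domain in a sphere of dimension at most three is a ball. In dimension three this is Alexander's theorem, since the boundary is a $2$-sphere. By the disc theorem \cite[Chapter 8]{Hirsch}, an isotopy of the sphere carries $A_+$ to a hemisphere; for $k=1$ it already is one. Follow this isotopy by a linear interpolation. This gives a smooth family of functions $F_t$ on $\bS^{k-1}$, $t\in[0,1]$, each having zero as a regular value, with $F_0$ linear and $F_1=f_0$. Set
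\[
f_1(r\theta)=rF_{t(r)}(\theta),
\]
where $t(r)=0$ for small $r$, $t(r)=1$ for large $r$, and $\sup r|t'(r)|$ is small. Since $F_t^2+|\nabla F_t|^2$ has a positive lower bound, $f_1$ has no critical points.

Suppose $k\geq6$. For small $\delta$, the set $W=B_1\cap\{|f_0|\leq\delta\}$ is a star-shaped manifold with corners. Its faces $\p_\pm W=B_1\cap\{f_0=\pm\delta\}$ are diffeomorphic to $A_\pm$. The remaining face $W\cap\bS^{k-1}$ is a product, with $f_0$ as the interval coordinate. We use the relative $h$-cobordism theorem \cite{Smale}: a simply connected $h$-cobordism of dimension at least six, which is a product along its lateral boundary, has a product structure extending the given one. Since $W$ and $\p_\pm W$ are contractible, we get $W\cong\p_-W\times[-\delta,\delta]$. By uniqueness of collars, we can arrange that the interval coordinate agrees with $f_0$ near $\p W$. Let $f_1$ be this coordinate on $W$, and $f_0$ outside $W$.
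\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $x\in\tC\cap(-\tD)$ is non-zero, a solution would satisfy $p\varphi(x)=\la x,\nabla\varphi(x)\rg\leq0$, which is impossible. If $\intr(\tC)\cap\tD=\emptyset$, Proposition~\ref{prop:barycenter} rules out a solution. In both cases we may take $\rho,\rho'$ to be the distances to the boundaries.

Otherwise $\tC+\tD$ is strict, and $\intr\tC$ meets the relative interior of $\tD$. Change coordinates linearly in $x$, and dually in $y$, so that $\tC$ and $\tD$ are the cones over compact convex sets $\widehat P$ and $Q$ in $\{x_d=1\}\cong\bR^{d-1}$. We may assume that the origin is interior to $\widehat P$ and relatively interior to $Q$. We identify vectors $y$ with affine functions on $\bR^{d-1}$. Let $\bR^k$ be the span of $Q$, so that $k=d-1-\dim L$, and let $P=\widehat P\cap\bR^k$.

The set $Z=Q\cap\intr\widehat P$ is closed both in $\intr\widehat P$ and in the interior of $P$ in $\bR^k$. Alexander duality in these two open convex sets gives
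\[
\widetilde H_{i+\dim L}(\cO)\cong H_c^{k-1-i}(Z)\cong\widetilde H_i(\intr(P)\setminus Q),
\]
with the convention $\widetilde H_{-1}(\emptyset)=\mathbb Z$. As $\cO$ is contractible, $\intr(P)\setminus Q$ is non-empty and acyclic. In particular $k\geq1$.

Since $\bR^k$ meets $\intr\widehat P$, an affine function on $\bR^k$ which is non-negative on $P$ extends to one which is non-negative on $\widehat P$. So transversality shows that $P,Q$ satisfy the hypothesis of Lemma~\ref{lem:boundary}. In case (i), $k\leq4$ and $A_+$ is acyclic. In case (ii), $k\geq6$ and $A_+\simeq\cO$ is contractible. Moreover $A_-\simeq\intr(\tD)\setminus\tC$ is simply connected, and acyclic by Alexander duality, so it is contractible too. In either case Lemma~\ref{lem:filling} provides $f$. Extend it to $\bR^{d-1}$ by orthogonal projection.

Let $\rho_0(z)=C_0-|z|^2$, with $C_0$ so large that $\rho_0>0$ on $\widehat P\cup Q$. Fix $\eps>0$ so small that $\rho_0e^{\eps f}$ is concave on $\widehat P$, and let $\rho$ be its $1$-homogeneous extension to $\tC$. On $\tC'$, define
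\[
\rho'(y)=\min_{z\in Q}\frac{y(z)}{\rho_0(z)}.
\]
Both functions are continuous, concave and positive in the interiors, and they satisfy the stated upper bounds.

Suppose solutions exist along a sequence with $\alpha,\beta\to\infty$. Pass to a limit $(x,y)$ of the unit vectors from Proposition~\ref{prop:barycenter}. By \eqref{eqn:tau}, $\la x,y\rg>0$, and \eqref{eqn:almostTangent} holds in the limit with $\alpha/a$ and $\beta/b$ replaced by $1$. Rescale $x$ so that $x\in P\cap Q$.

The first inequality says that $x$ minimizes $y/(\rho_0e^{\eps f})$ on $\widehat P$, hence on $P$. In the second, take $z'$ to be the affine function tangent to $\rho_0$ at $x$. Since $z'\geq\rho_0$, we have $z'\in\tC'$ and $\rho'(z')\geq1$. We obtain $\rho'(y)\geq y(x)/\rho_0(x)$, which says that $x$ minimizes $y/\rho_0$ on $Q$.

Let $\zeta$ be the gradient in $\bR^k$ of $\log(y/\rho_0)$ at $x$. The two minimality properties give
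\[
\eps\nabla f(x)-\zeta\in N_P(x),\qquad-\zeta\in N_Q(x).
\]
Therefore $\nabla f(x)\in N_P(x)-N_Q(x)$, contradicting \eqref{eqn:noCritical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Combine Theorem~\ref{thm:existence} with Theorem~\ref{thm:converse}(i), choosing $\beta>\alpha$ in the latter.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brenier} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{Caffarelli} L. A. Caffarelli, \emph{Boundary regularity of maps with convex potentials}, Comm. Pure Appl. Math. \textbf{45} (1992), 1141--1151.

\bibitem{CF} T. C. Collins and B. Firester, \emph{On a general class of free boundary Monge--Amp\`ere equations}, arXiv:2508.05551.

\bibitem{CFT1} T. C. Collins, B. Firester and F. Tong, \emph{Homogeneous optimal transport maps between oblique cones}, arXiv:2511.01692.

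\bibitem{CFT2} T. C. Collins, B. Firester and F. Tong, \emph{Optimal regularity of optimal transport and degenerations of convex cones}, arXiv:2609.37847.

\bibitem{CL} T. C. Collins and Y. Li, \emph{Complete Calabi--Yau metrics in the complement of two divisors}, arXiv:2203.10656.

\bibitem{CT} T. C. Collins and F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, Acta Math., to appear; arXiv:2507.05395.

\bibitem{CTY} T. C. Collins, F. Tong and S.-T. Yau, \emph{A free boundary Monge--Amp\`ere equation and applications to complete Calabi--Yau metrics}, arXiv:2402.10111.

\bibitem{FM} L. Forzani and D. Maldonado, \emph{Properties of the solutions to the Monge--Amp\`ere equation}, Nonlinear Anal. \textbf{57} (2004), 815--829.

\bibitem{Hirsch} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{JS} Y. Jhaveri and O. Savin, \emph{On the regularity of optimal transports between degenerate densities}, Arch. Ration. Mech. Anal. \textbf{245} (2022); arXiv:2105.04312.

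\bibitem{Smale} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem{Villani} C. Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
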